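\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\cg}{\mathcal{G}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\Isom}{\operatorname{Isom}}
\newcommand{\SL}{\operatorname{SL}}

\title[Property $T$ groupoids and $L^p$ spaces]{Property $T$ groupoids, actions on $L^p$ spaces and measure equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

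\begin{document}

\begin{abstract}
We prove that an ergodic measured groupoid has property $T$ if and only if its affine isometric actions on $L^p$ have invariant sections for all $p$ in some interval $(1,p_0)$ with $p_0>2$. Neither discreteness nor integrability is assumed. No universal $p_0$ exists: every real number $p>2$ is the critical exponent of a Kazhdan group. We also show that the fixed point property on $L^p$ is not a measure equivalence invariant for any $p>2$. A group which has it for all finite exponents can be measure equivalent to a group whose critical exponent is arbitrarily close to $2$.
\end{abstract}

\maketitle

\section{Introduction}

Property $T$ entered the theory of measured equivalence relations with the work of Zimmer \cite{zi}. Anantharaman-Delaroche \cite{ad} later proved the Delorme--Guichardet theorem in that setting: an ergodic $r$-discrete measured groupoid is Kazhdan exactly when all its affine isometric actions on Hilbert spaces have invariant sections.

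For groups, the theory goes well beyond Hilbert spaces. A group has \emph{property $FL^p$} if its continuous affine isometric actions on $L^p$ spaces have fixed points. Bader, Furman, Gelander and Monod showed that a Kazhdan group $\Gamma$ has $FL^p$ for $1<p\le 2$. By an argument of Fisher and Margulis, this persists for $p$ slightly larger than $2$ \cite[Theorem 1.3]{bfgm}. Marrakchi and de la Salle \cite{ms} proved that the admissible values of $p$ form an interval. Its upper end $p_\Gamma\in(2,\infty]$ is the \emph{critical exponent} of $\Gamma$. It is infinite for higher rank lattices \cite{bfgm} and finite for infinite hyperbolic groups; see \cite{op} for recent lower bounds in the random case.

For $p>2$, the passage from groups to groupoids meets an obstacle. The translation part of an action of a groupoid is merely measurable, so it does not define an action on the $L^p$ space of sections. For the same reason, lattices are known to inherit $FL^p$ under a $p$-integrability assumption \cite[Section 8]{bfgm}, and $\min(p_\Gamma,p)$ is known to be invariant under $L^p$ measure equivalence \cite{ms}. In this paper we determine what survives without integrability.

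Our main result extends the theorem of \cite{ad} in two directions: the groupoid need not be $r$-discrete, and the exponent may exceed $2$. A groupoid has \emph{property $F_E$} if its affine isometric actions on the Banach space $E$ have invariant sections, and \emph{property $FL^p$} if this holds for all $L^p$ spaces. We call $E$ \emph{$(N,\ep)$-Euclidean} if its subspaces of dimension at most $N$ are $(1+\ep)$-isomorphic to Euclidean spaces.

\begin{thm*}[\ref{main}]
For an ergodic measured groupoid $(G,C)$, the following are equivalent:
\begin{itemize}
\item[(i)] $(G,C)$ has property $T$;
\item[(ii)] $(G,C)$ has $FL^p$ for some $p\in(1,\infty)$;
\item[(iii)] there is $p_0>2$ such that $(G,C)$ has $FL^p$ for every $p\in(1,p_0)$;
\item[(iv)] there are $N$ and $\ep>0$ such that $(G,C)$ has $F_E$ for every $(N,\ep)$-Euclidean Banach space $E$.
\end{itemize}
\end{thm*}

Like Fisher and Margulis, we improve an approximate fixed point repeatedly. Since no moment of the displacement is available, we control one of its quantiles. Each step is then wrong on a set whose measure does not tend to zero, and the invariant section is recovered by a majority rule.

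Two stronger statements suggest themselves. The first is that $p_0$ could be chosen independently of the groupoid. This fails already for groups, and we find all the possible critical exponents.

\begin{thm*}[\ref{exponent}]
Every real number $p>2$ is the critical exponent of a finitely generated Kazhdan group.
\end{thm*}

The second is that, for a probability measure preserving action of $\Gamma$, one could take $p_0=p_\Gamma$. This would make $p_\Gamma$ a measure equivalence invariant, as property $T$ is \cite{fu}. It fails by as wide a margin as possible.

\begin{thm*}[\ref{lattice}]
For every $p>2$, there is a locally compact group $\cg$ with finitely generated lattices $\Gamma$ and $\Lambda$ such that
$$p_{\cg}=p_\Gamma=\infty,\qquad 2<p_\Lambda\le p.$$
\end{thm*}

Thus the integrability assumptions of \cite{bfgm} and \cite{ms} cannot be dropped. On the other hand, our main theorem shows that the exponents cannot approach $2$ within a single class.

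\begin{cor*}[\ref{me}]
For a countable Kazhdan group $\Gamma$, the infimum of $p_\Lambda$ over all groups $\Lambda$ measure equivalent to $\Gamma$ is greater than $2$.
\end{cor*}

The examples are built from a countable group $M$ of translations of $L^p$ on which $\SL_3(\Z)$ acts with much transitivity. The group $\cg$ is a group of locally constant maps from a projective plane to $M\rtimes \SL_3(\Z)$, extended by $\SL_3$ of a local field. The action of $\Lambda$ comes from the convergence of an Eisenstein series.

Several ingredients are borrowed. Lemma \ref{pingpong} is a ping-pong argument in the style of \cite{bch}, and the use of generic elements to force transitivity is inspired by \cite{ho}. Lemma \ref{compress} is a case of the self-improvement method of Shalom \cite{sh} and Mimura \cite{mi}. Lemma \ref{growth} exploits the same feature of $\ell^p$ as its non-embeddability in Hilbert space \cite{jr}. The joint use of commuting subgroups and the Howe--Moore theorem follows \cite{bfgm}.

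Section 2 fixes notation and lists the results we quote. Section 3 proves the main theorem, and Section 4 constructs the groups with prescribed exponent. Section 5 treats lattices and measure equivalence.

Banach spaces are real and separable, measure spaces are standard and $\sigma$-finite, and locally compact groups are second countable.

\section{Preliminaries}

\subsection{Banach spaces}
We write $\Isom(E)$ for the Polish group of affine isometries of $E$. In an $(N,\ep)$-Euclidean space, each subspace of dimension at most $N$ has a Euclidean norm with $|u|\le\|u\|\le(1+\ep)|u|$. By Lewis' theorem \cite{le}, $L^p$ is $(N,\ep)$-Euclidean as soon as $N^{|1/2-1/p|}\le1+\ep$.

Let $1<P<\infty$. We use the following standard facts \cite{bl,bfgm}. A nonempty bounded subset of $L^P$ has a unique circumcentre, so a group of isometries with a bounded orbit has a fixed point. For $P\ne2$, every linear isometry of $L^P$ onto itself is a weighted composition operator (Banach--Lamperti). The Mazur map $f\mapsto\operatorname{sign}(f)|f|^{P/2}$ is a uniform homeomorphism between the unit spheres of $L^P$ and $L^2$, with moduli depending only on $P$. It conjugates isometric linear representations on $L^P$ into orthogonal representations.

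Let a group $N$ act on $L^P$ by affine isometries, with linear part $\pi$, and assume that it has a fixed point. By the Alaoglu--Birkhoff theorem \cite{ab}, the closed convex hull of each orbit $N\xi$ contains exactly one fixed point $\bE_N\xi$. The map $\bE_N$ is affine. We write
$$\bE_N\xi=P_N\xi+x_N,\qquad Q_N=1-P_N .$$
Here $P_N$ is a linear projection of norm at most $1$, and $P_Nx_N=0$. We have
\begin{equation}\label{osc}
\begin{gathered}
\|Q_N\xi\|\le\sup_{n\in N}\|\pi(n)\xi-\xi\|\le2\|Q_N\xi\|,\\
\|x_N\|\le\sup_{n\in N}\|n\cdot0\|\le2\|x_N\|.
\end{gathered}
\end{equation}
If two such groups $N$ and $N'$ commute, so do $\bE_N$ and $\bE_{N'}$. Evaluating at $0$ gives
\begin{equation}\label{commute}
Q_Nx_{N'}=Q_{N'}x_N .
\end{equation}
Finally, $\|\frac12(\xi+P_N\xi)\|\ge\|P_N\xi\|$. Hence, by uniform convexity,
\begin{equation}\label{uc}
\|\xi\|\le2,\quad \|P_N\xi\|\ge\|\xi\|-c\quad\Longrightarrow\quad\|Q_N\xi\|\le\tau(c),
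\end{equation}
where $\tau$ depends only on $P$ and $\tau(c)\to0$ as $c\to0$.

\subsection{Groups}
For locally compact groups, $FL^P$ implies $FL^{P'}$ when $1<P'<P$ \cite[Corollary 2]{ms}, and $FL^2$ is property $T$. Let $k$ be a local field and $1<P<\infty$. We quote three results from \cite{bfgm}.
\begin{itemize}
\item[(a)] The groups $\SL_3(k)$ and $\SL_3(\Z)$ have $FL^P$ (Theorem B).
\item[(b)] For a continuous isometric representation $\pi$ of $S=\SL_3(k)$ on $L^P$, one has $\pi(g)\xi\to P_S\xi$ weakly as $g\to\infty$ (Shalom's Howe--Moore theorem, in the Appendix).
\item[(c)] Property $FL^P$ passes to cocompact lattices (Section 8).
\end{itemize}
By Carter and Keller \cite{ck}, there is an integer $n_0$ such that every element of $\SL_3(\Z)$ is a product of $n_0$ elementary matrices $e_{ij}(m)$, $m\in\Z$.

\subsection{Measured groupoids}
We keep the terminology of \cite[Section 2]{ad}. Let $(G,C)$ be an ergodic measured groupoid with unit space $X$, range map $r$ and source map $s$. We pass to inessential reductions without comment. In particular, $G$ has a Haar system $(\lambda^x)$ \cite{ha}. Recall that a conull subset of $G$ closed under products contains an inessential reduction \cite[Lemma 5.2]{ra}.

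\begin{defn}
An \emph{action} of $(G,C)$ on a Banach space $E$ is a Borel map $G\to\Isom(E)$ which is a homomorphism on an inessential reduction. We denote it by $(\ga,u)\mapsto\ga u$. A \emph{section} is a Borel map $\xi:X\to E$. We put
$$d\xi(\ga)=\xi(r\ga)-\ga\,\xi(s\ga),$$
and call $\xi$ \emph{invariant} if $d\xi=0$ almost everywhere.
\end{defn}

The same notation applies to representations on Hilbert bundles. The groupoid has \emph{property $T$} if every unitary representation having unit sections $\zeta_n$ with $d\zeta_n\to0$ almost everywhere has an invariant unit section. By ergodicity, invariant sections of a representation have constant norm, and the Hilbert bundle of a representation is trivial. So $FL^2$ is the vanishing of the cohomology groups considered in \cite{ad}.

Fix a probability measure $\nu\in C$ invariant under inversion. Put $\mu=r_*\nu=s_*\nu$ and write $\nu=\int\nu^x\,d\mu(x)$, with $\nu^x$ equivalent to $\lambda^x$. Let $\nu_j^x$ be the law of $\ga_1\cdots\ga_j$, where $\ga_1$ has law $\nu^x$ and $\ga_{i+1}$ has conditional law $\nu^{s\ga_i}$. Put $\nu_j=\int\nu_j^x\,d\mu(x)$, and let $\nu_0=\mu$, viewed on the units. For $j\ge1$ we have $\nu_j\ll\nu$. The random walk is stationary and reversible. Hence both marginals of $\nu_j$ equal $\mu$, and
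\begin{equation}\label{conv}
\iiint\varphi(g^{-1}\ga g')\,d\nu_i^{r\ga}(g)\,d\nu_j^{s\ga}(g')\,d\nu_l(\ga)=\int\varphi\,d\nu_{i+l+j}
\end{equation}
for every bounded Borel function $\varphi$.

\section{Property $T$ and invariant sections}

Until Theorem \ref{main}, we assume that $(G,C)$ has property $T$.

\subsection{Exponents up to $2$}
The first step uses the classical kernels of Delorme's proof, as in \cite{ad} and \cite{bfgm}. Regarding the invariant section as a function makes discreteness unnecessary.

\begin{prop}\label{small}
The groupoid $(G,C)$ has $FL^p$ for $1<p\le2$.
\end{prop}

\begin{proof}
Let $G$ act on $E=L^p$. The kernel $K_n(u,v)=\exp(-\|u-v\|^p/n)$ is positive definite \cite[Chapter 8]{bl}. Let $\h_n$ be its complex reproducing kernel Hilbert space, on which $\Isom(E)$ acts unitarily and continuously. The constant unit sections $\zeta_n=K_n(0,\cdot)$ satisfy
$$\|d\zeta_n(\ga)\|^2=2-2K_n(0,\ga0)\longrightarrow0 .$$
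So $\bigoplus\h_n$ has an invariant unit section, and some $\h_n$ has a nonzero invariant section $\zeta$.

Elements of $\h_n$ are continuous functions on $E$ which tend to $0$ at infinity. Therefore
$$B(x)=\{u\in E:|\zeta(x)(u)|>\tfrac12\sup|\zeta(x)|\}$$
is nonempty, open and bounded, and $\ga B(s\ga)=B(r\ga)$ almost everywhere. The circumcentre $\xi(x)$ of $B(x)$ is thus invariant.

To see that $\xi$ is Borel, fix a dense sequence in $E$. The radius $\sup_{u\in B(x)}\|v-u\|$ can be computed along this sequence, so it is Borel in $x$. Choose the first term $v$ of the sequence which minimizes this radius up to $1/j$. By uniform convexity these Borel choices converge to $\xi(x)$.
\end{proof}

The next lemma is a form of Guichardet's open mapping argument.

\begin{lem}\label{uniform}
For every $\eta>0$ there is $\theta(\eta)>0$ with the following property. Let $\zeta$ be a section of a representation on a real Hilbert bundle, with $\|\zeta(x)\|\le1$ and $\int\|d\zeta\|^2d\nu\le\theta(\eta)$. Then there is an invariant section $\zeta_0$ with $\int\|\zeta-\zeta_0\|^2d\mu\le\eta$.
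\end{lem}

\begin{proof}
Otherwise there are counterexamples $\zeta_i$ with $\int\|d\zeta_i\|^2d\nu\le2^{-i}$. The sum $\bigoplus_i i\,d\zeta_i$ converges on a conull subgroupoid and defines a cocycle. By Proposition \ref{small} it equals $d\xi$ for some section $\xi=\bigoplus\xi_i$. Then $\zeta_i-\xi_i/i$ is invariant, and $\|\xi_i(x)\|\to0$ almost everywhere. The constant norm of $\zeta_i-\xi_i/i$ is therefore at most $2$ for large $i$. By dominated convergence $\int\|\xi_i/i\|^2d\mu\to0$, a contradiction.
\end{proof}

We fix three constants, which depend only on $(G,\nu)$:
$$\delta_*=\min\Big(\frac14,\frac{\theta(1/4)}6\Big),\quad \eta=\min\Big(10^{-5},\frac{\delta_*}5\Big),\quad \delta=\frac{\min(\eta,\theta(\eta/4))}{10}.$$

\begin{lem}\label{partial}
Let $G$ act on a Banach space. If some section satisfies $\nu(d\xi\ne0)\le\delta_*$, then there is an invariant section.
\end{lem}

\begin{proof}
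Let $m_x$ be the image of $\nu^x$ under $g\mapsto g\xi(sg)$, and let $A(x)$ be its set of atoms. The measures $\ga\nu^{s\ga}$ and $\nu^{r\ga}$ are equivalent, so $\ga A(s\ga)=A(r\ga)$. The set $\{(x,u):u\in A(x)\}$ is Borel with countable fibres. Hence the spaces $\ell^2(A(x))$ form a Hilbert bundle carrying a representation of $G$.

Put $\zeta(x)=(m_x\{u\})_{u\in A(x)}$. By \eqref{conv},
$$\int\langle\zeta(r\ga),\ga\zeta(s\ga)\rangle\,d\nu_j(\ga)=\nu_{j+2}(d\xi=0)\ge1-(j+2)\delta_* .$$
So $\int\|\zeta\|^2d\mu\ge1/2$ and $\int\|d\zeta\|^2d\nu\le6\delta_*$. Lemma \ref{uniform} gives a nonzero invariant section $\zeta_0$. The barycentre of the finite set on which $|\zeta_0(x)|$ is maximal is the required section.
\end{proof}

\subsection{Almost Euclidean spaces}
For a Banach space $E$ and a finite signed measure $m$ on $E$, put
$$K(u,v)=e^{-\|u-v\|^2},\qquad\Phi_m(c)=\int K(c,z)\,dm(z),\qquad q(m)=\int\Phi_m\,dm .$$

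\begin{lem}\label{kernel}
Let $E$ be $(N,\ep)$-Euclidean, with $N\ge2$ and $\ep\le1/10$. Put $\beta=2(\ep+1/N)$.
\begin{itemize}
\item[(i)] We have $q(m)\ge-\beta\|m\|^2$, where $\|m\|$ is the total variation.
\item[(ii)] Let $m$ be a probability measure. If $\Phi_m(c)$ and $\Phi_m(c')$ are both at least $\max(1-10^{-4},\sup\Phi_m-a)$, then $\|c-c'\|^2\le8a+16\ep$.
\end{itemize}
\end{lem}

\begin{proof}
If $|u|\le\|u\|\le(1+\ep)|u|$, then
\begin{equation}\label{compare}
0\le e^{-|u|^2}-e^{-\|u\|^2}\le(2\ep+\ep^2)|u|^2e^{-|u|^2}\le\ep .
\end{equation}

(i) Assume that $\|m\|=1$ and write $m=\sigma|m|$ with $\sigma=\pm1$. Choose $u_1,\dots,u_N$ independently with law $|m|$. The Euclidean Gaussian kernel is positive definite, so \eqref{compare} gives $N^{-2}\sum_{i,j}\sigma(u_i)\sigma(u_j)K(u_i,u_j)\ge-\ep$. The expectation of the left side is $(1-1/N)q(m)+1/N$.

(ii) Put $D=\|c-c'\|$ and $c_t=c+t(c'-c)$. Call $z$ \emph{near} if it lies within $1/10$ of both $c$ and $c'$. By Markov's inequality, the near points have measure at least $0.97$.

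Given $z$, choose a Euclidean norm on the span of $c-z$ and $c'-z$. Put $\rho=|c_t-z|$ and $h(t)=e^{-\rho^2}$. Then
$$h''(t)\le|c-c'|^2(4\rho^2-2)e^{-\rho^2}.$$
For $0\le t\le1$, the right side is at most $D^2$ for every $z$, and at most $-1.6D^2$ for near $z$. Moreover $h(\frac12)-\frac12(h(0)+h(1))=-\frac18h''(t)$ for some such $t$. Using \eqref{compare} and integrating in $z$, we get
$$a\ge\Phi_m(c_{1/2})-\tfrac12\big(\Phi_m(c)+\Phi_m(c')\big)\ge\tfrac18D^2-2\ep .\qedhere$$
\end{proof}

\begin{lem}\label{walk}
For every $n$, the following holds when $N$ is large and $\ep$ is small. If $G$ acts on an $(N,\ep)$-Euclidean space and $\nu(\|d\xi\|>\delta)\le\delta$, then
$$\int e^{-\|d\xi\|^2}d\nu_j\ge1-\eta\qquad(1\le j\le n).$$
\end{lem}

\begin{proof}
Otherwise there are counterexamples $\xi_i$ in $(i,1/i)$-Euclidean spaces, all failing at the same index $j$. We may assume that $\varphi_i=e^{-\|d\xi_i\|^2}$ converges weak* in $L^\infty(G,\nu)$ to a symmetric Borel function $\varphi:G\to[0,1]$. Put $a_l=\int\varphi\,d\nu_l$, so that $a_j\le1-\eta$. The function $\|d\xi_i\|$ is subadditive on $G$. Hence $\nu_l(\|d\xi_i\|>l\delta)\le l\delta$, and $a_l\ge1-4\delta$ for $1\le l\le3$.

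For $g,g'\in G^x$ we have $\varphi_i(g^{-1}g')=K(g\xi_i(sg),g'\xi_i(sg'))$. Apply Lemma \ref{kernel}(i) and pass to the limit, which is allowed because $\nu_2\ll\nu$. For bounded Borel $f$ and Borel $B\subset X$, this gives
$$\int_B\iint f(g)f(g')\varphi(g^{-1}g')\,d\nu^x(g)\,d\nu^x(g')\,d\mu(x)\ge0 .$$
By separability, for almost every $x$ the kernel $\varphi(g^{-1}g')$ defines a nonnegative form on the finite signed measures absolutely continuous with respect to $\lambda^x$. Left translations preserve these forms. After separation and completion we obtain a representation of $G$.

Let $\zeta(x)$ be the class of $\nu^x$. Then $\|\zeta(x)\|\le1$, and \eqref{conv} gives
$$\int\|d\zeta\|^2d\nu_l=2(a_2-a_{l+2}).$$
For $l=1$ this is at most $8\delta\le\theta(\eta/4)$. By Lemma \ref{uniform}, $\zeta$ is within $\sqrt\eta/2$ of an invariant section in $L^2(\mu)$. So the left side is at most $\eta$ for every $l$. Thus $a_l\ge1-4\delta-\eta/2>1-\eta$ for all $l\ge1$, a contradiction.
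\end{proof}

\begin{prop}\label{improve}
There are $N$ and $\ep>0$ with the following property. If $G$ acts on an $(N,\ep)$-Euclidean space and $\nu(\|d\xi\|>\delta)\le\delta$, then some section $\xi'$ satisfies
$$\nu(\|d\xi'\|>\delta/2)\le\delta,\qquad\mu(\|\xi'-\xi\|>2)\le4\eta .$$
\end{prop}

\begin{proof}
Fix $a>0$ with $a\le\delta^2/200$ and $2a\le\theta(\eta^2\delta/8)$. Let $m_x$ be the image of $\frac1n\sum_{j=1}^n\nu_j^x$ under $g\mapsto g\xi(sg)$. Put
$$f_\ga=m_{r\ga}-\ga m_{s\ga},\qquad u(\ga)=\sup|\Phi_{f_\ga}|,\qquad h(x)=\sup\Phi_{m_x}.$$
With $a_j=\int e^{-\|d\xi\|^2}d\nu_j$, formula \eqref{conv} gives
$$\int q(f_\ga)\,d\nu(\ga)=\frac2{n^2}\sum_{i,j=1}^n(a_{i+j}-a_{i+j+1})\le\frac2n .$$
Apply Lemma \ref{kernel}(i) to $f_\ga$ plus or minus $t$ times a Dirac mass, where $0<t\le1$. We get $2t\,u(\ga)\le q(f_\ga)+t^2+9\beta$. Take $t=a^2$, then $n$ large, then $N$ large and $\ep$ small. In this way we arrange that $\int u\,d\nu\le a^2$, that $\ep\le\delta^2/200$, and that Lemma \ref{walk} applies. These choices do not depend on the action. In particular $\nu(u>a)\le a$, and
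\begin{equation}\label{mean}
\int h\,d\mu\ge\int\Phi_{m_x}(\xi(x))\,d\mu(x)=\frac1n\sum_{j=1}^na_j\ge1-\eta .
\end{equation}

Since $|dh|\le u\le1$, we have $\int|dh|^2d\nu\le2a$. Lemma \ref{uniform}, for the trivial representation, shows that $h$ has variance at most $\eta^2\delta/8$. Hence $\mu(h<1-2\eta)\le\delta/8$.

Let $\xi'(x)$ be the first term $c$ of a fixed dense sequence such that $\Phi_{m_x}(c)>h(x)-a$. Suppose that $u(\ga)\le a$ and $h(r\ga)\ge1-2\eta$. At both points $\xi'(r\ga)$ and $\ga\xi'(s\ga)$, the function $\Phi_{m_{r\ga}}$ is then at least $h(r\ga)-3a$. Lemma \ref{kernel}(ii) yields
$$\|d\xi'(\ga)\|^2\le24a+16\ep\le\delta^2/4 .$$
The remaining $\ga$ have measure at most $a+\delta/8\le\delta$.

By \eqref{mean}, $\Phi_{m_x}(\xi(x))\ge3/4$ outside a set of measure $4\eta$. For such $x$ we have $\Phi_{m_x}(\xi(x))+\Phi_{m_x}(\xi'(x))>1.4$. So there is $z$ such that $K(\xi(x),z)$ and $K(\xi'(x),z)$ both exceed $0.4>e^{-1}$. Therefore $\|\xi(x)-\xi'(x)\|<2$.
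\end{proof}

\subsection{Characterization of property $T$}

\begin{thm}\label{main}
For an ergodic measured groupoid $(G,C)$, the following are equivalent:
\begin{itemize}
\item[(i)] $(G,C)$ has property $T$;
\item[(ii)] $(G,C)$ has $FL^p$ for some $p\in(1,\infty)$;
\item[(iii)] there is $p_0>2$ such that $(G,C)$ has $FL^p$ for every $p\in(1,p_0)$;
\item[(iv)] there are $N$ and $\ep>0$ such that $(G,C)$ has $F_E$ for every $(N,\ep)$-Euclidean Banach space $E$.
\end{itemize}
\end{thm}

\begin{proof}
(i) $\Rightarrow$ (iv). Take $N$ and $\ep$ from Proposition \ref{improve}, and let $G$ act on $E$. Choose any section $\xi_0$. After rescaling the norm, $\nu(\|d\xi_0\|>\delta)\le\delta$. Applying the proposition to the norms $2^k\|\cdot\|$, we obtain sections $\xi_k$ with
$$\nu(\|d\xi_k\|>2^{-k}\delta)\le\delta,\qquad\mu(\|\xi_{k+1}-\xi_k\|>2^{1-k})\le4\eta .$$

For $k\le l$, put $B_{k,l}=\{\|\xi_l-\xi_k\|\le6\cdot2^{-k}\}$. We claim that $\mu(B_{k,l})\ge1-\eta$. This is clear for $k=l$; assume it for $k+1$. The function $v=2^k\|\xi_l-\xi_k\|$ is then at most $5$ outside a set of measure $5\eta<1/2$. Moreover $|dv|\le2\delta$ outside a set of measure $2\delta$. So $w=\min((v-5)_+,1)$ satisfies $\int|dw|^2d\nu\le\theta(\eta/4)$. By Lemma \ref{uniform}, $\int|w-w_0|^2d\mu\le\eta/4$ for some constant $w_0$. As $w$ vanishes on half of $X$, we have $|w_0|\le1/2$. Thus $\mu(w=1)\le\eta$, which proves the claim.

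Choose a subsequence of indices $l$ along which, for every $k$, the indicator function of $B_{k,l}$ has a weak* limit $g_k$. The set $X_k=\{g_k>1/2\}$ has measure at least $1-2\eta$. Where $\|\xi_k-\xi_{k'}\|>6(2^{-k}+2^{-k'})$, the sets $B_{k,l}$ and $B_{k',l}$ are disjoint, so $g_k+g_{k'}\le1$. Hence
$$\|\xi_k-\xi_{k'}\|\le6(2^{-k}+2^{-k'})\quad\text{almost everywhere on }X_k\cap X_{k'}.$$
If $x$ lies in infinitely many $X_k$, let $\xi(x)$ be the limit of $\xi_k(x)$ along those $k$. Put $\xi(x)=0$ otherwise. Each of the sets
$$\{\ga:\ r\ga\in X_k,\ s\ga\in X_k,\ \|d\xi_k(\ga)\|\le2^{-k}\delta\}$$
has measure at least $1-4\eta-\delta\ge1-\delta_*$. So does their upper limit, and $d\xi$ vanishes on it. Lemma \ref{partial} gives an invariant section.

(i) $\Rightarrow$ (iii) now follows from Proposition \ref{small} and Lewis' theorem. Each of (iii) and (iv) implies $FL^2$, hence (ii).

(ii) $\Rightarrow$ (i). Let $G$ act on a real Hilbert space $\h$. Identify $\h$ with the first chaos in the $L^p$ space of the associated Gaussian probability space. Orthogonal maps of $\h$ act by measure preserving transformations, so the action extends to $L^p$. The projection onto the first chaos is bounded on $L^p$ and equivariant. It maps an invariant section to an invariant section in $\h$. Thus $(G,C)$ has $FL^2$. This implies property $T$ by \cite[Theorem 4.8 and Lemma 4.11]{ad}, which hold for all ergodic measured groupoids.
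\end{proof}

\section{Kazhdan groups with a prescribed exponent}

From now on, $p>2$ is fixed and $H=\SL_3(\Z)$. Let $\K$ be a countable subfield of $\R$ whose positive part is stable under $x\mapsto x^p$ and $x\mapsto x^{1/p}$. Let $M_0\subset L^p[0,1)$ be the group of step functions with values and breakpoints in $\K$. The norms of its elements lie in $\K$.

\subsection{A representation of $\SL_3(\Z)$}

\begin{lem}\label{pingpong}
For every finite set $D\subset H$, there is a sequence $(t_j)_{j\ge1}$ in $H$ such that
$$d_0t_{j_1}^{\ep_1}d_1\cdots t_{j_n}^{\ep_n}d_n\ne1$$
whenever $n\ge1$, $d_i\in D$, $\ep_i=\pm1$, and the word has no subword $t_j^{\ep}\,1\,t_j^{-\ep}$.
\end{lem}

\begin{proof}
Enlarge $D$ so that it is symmetric and contains $1$ and some $\sigma\ne1$. Take $g\in H$ with eigenvalues of distinct moduli. Let $x_\pm$ be the attracting points of $g^{\pm1}$ in the real projective plane. Let $\ell$ be the union of their two repelling lines; it contains $x_\pm$.

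For $d\ne1$, the condition $dhx_\pm\notin h\ell$ defines a nonempty Zariski open set of $h\in\SL_3(\R)$, because $d$ is not scalar. As $H$ is Zariski dense, we may conjugate $g$ so that $dx_\pm\notin\ell$ for all $d\in D\setminus\{1\}$. Choose a point $z$ with $Dz\cap\ell=\emptyset$. Then choose a compact neighbourhood $V$ of $\{x_+,x_-\}$ which misses $Dz$ and satisfies $dV\cap\ell=\emptyset$ for $d\in D\setminus\{1\}$.

If $t$ is a large power of $g$, all nonzero powers of $t$ map $Dz$ and these sets $dV$ into $V$. Consider a word $w=t^{n_1}d_1\cdots t^{n_m}d_m$ with $n_i\ne0$, $d_i\in D$, and $d_i\ne1$ for $i<m$. It sends $z$ into $V$, so $d_0w\ne1$ for $d_0\in D$. With $t_j=t^j\sigma t^j$, the words of the statement expand into words of this form.
\end{proof}

\begin{prop}\label{module}
There is an isometric linear representation of $H$ on an $L^p$ space $E_p\supset L^p[0,1)$ such that:
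\begin{itemize}
\item[(i)] two elements of $M_0$ with the same norm lie in the same $H$-orbit;
\item[(ii)] there are a generating set $\Sigma$ of $H$ containing $1$, and an element $t\in H$, such that $taM_0\subset M_0$ for all $a\in\Sigma$.
\end{itemize}
\end{prop}

\begin{proof}
Let $\Sigma\ni1$ be a finite generating set, and let $F$ be $\Sigma$ with one more element of $H$ added. Put $Z=F\times[0,1)$, and identify $[0,1)$ with $\{1\}\times[0,1)$. We consider isometries of $L^p(Z)$ of the form
$$(Uf)(\phi(y))=c(y)f(y),$$
where $\phi$ is a piecewise affine bijection of $Z$ and $|c|^p|\phi'|=1$.

For each nonzero $f\in M_0$, one such isometry sends $f$ to $\|f\|1_{[0,1)}$. Indeed, map each interval $I$ on which $f$ equals $b\ne0$ onto an interval of length $|b|^p|I|/\|f\|^p$, and correct the signs. Another one maps the intervals $\{a\}\times[0,1)$, $a\in\Sigma$, onto the $|\Sigma|$ equal parts of $[0,1)$. It sends the corresponding copies of $M_0$ into $M_0$. List all these isometries as $U_j$, with data $(\phi_j,c_j)$. Take $(t_j)$ from Lemma \ref{pingpong}, with $D=FF^{-1}$.

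Define a graph on $H\times[0,1)\supset Z$ as follows. For $h\in H$, $j\ge1$ and $\phi_j(a,z)=(a',z')$, put an edge from $(ht_ja,z)$ to $(ha',z')$, with weight $c_j(a,z)$. A nontrivial path without backtracking from $(g,z)$ to $(g',z')$ gives
$$g^{-1}g'=a_1^{-1}t_{j_1}^{\ep_1}(a_1'a_2^{-1})t_{j_2}^{\ep_2}\cdots t_{j_n}^{\ep_n}a_n',\qquad a_i,a_i'\in F.$$
A subword $t_j^\ep\,1\,t_j^{-\ep}$ would mean that an edge is immediately retraced. By Lemma \ref{pingpong}, $g$ and $g'$ cannot lie in a common set $hF$. So the graph is a forest, and each component meets each set $hZ$ at most once. In particular, an enumeration of $H$ provides a Borel set $T$ meeting each component exactly once.

Consider the measurable functions on $H\times[0,1)$ which are multiplied by the weight along each edge. Let $E_p$ consist of those with $\int_T|f|^p<\infty$. As the graph is a forest, restriction identifies $E_p$ with $L^p(T)$. Since $|c_j|^p|\phi_j'|=1$, a change of variables shows that the norm does not depend on the transversal $T$. Hence left translation by $H$ is isometric.

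Each $f\in L^p(Z)$ extends uniquely to an element of $E_p$ which vanishes on the components missing $Z$. This embeds $L^p(Z)$ isometrically. An element $a\in F$ carries $L^p[0,1)$ to its copy on $\{a\}\times[0,1)$. The sets $Z$ and $t_jZ$ meet the same components, and the edge relations say that $t_j$ acts on $L^p(Z)$ as $U_j$. Both assertions follow.
\end{proof}

We let $M\subset E_p$ be the countable group generated by the translates $hM_0$, $h\in H$.

\begin{lem}\label{compress}
Let $A\rtimes H$ act on $L^P$ by affine isometries, where $1<P<\infty$. Let $A_0$ be a subgroup of $A$ whose $H$-translates generate $A$. Assume that $taA_0\subset A_0$ for all $a\in\Sigma$. If $A_0$ has a fixed point, so does $A\rtimes H$.
\end{lem}

\begin{proof}
Let $y$ be fixed by $H$, and let $x$ be the fixed point of $A_0$ nearest to $y$. For $a\in\Sigma$, the point $(ta)^{-1}x$ is also fixed by $A_0$, and is at the same distance from $y$. So it equals $x$. As $1\in\Sigma$, the point $x$ is fixed by $t$, then by $\Sigma$, and therefore by $H$ and $A$.
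\end{proof}

\subsection{Growth of radial cocycles}
Let an abelian group $A$ act on $L^P$ by affine isometries, where $P\ge2$. Write $\pi$ for the linear part and $b(a)=a\cdot0$. A homomorphism $\iota:M_0\to A$ is \emph{radial} if $\|b(\iota f)\|=\omega(\|f\|)$ for some function $\omega$. In what follows, the variable $r$ ranges over the positive elements of $\K$.

If $r'\le2r$, there are two elements of $M_0$ of norm $r$ whose sum has norm $r'$. Indeed, take $f\pm g$, where $f,g$ have disjoint supports and $\|f\|=r'/2$. Hence
\begin{equation}\label{subadd}
\omega(r')\le2\omega(r)\quad(r'\le2r),\qquad\omega(\lambda r)\le2\lambda\,\omega(r)\quad(\lambda\ge1).
\end{equation}
In particular, if $\omega$ is unbounded, then $\omega(r)\to\infty$ as $r\to\infty$.

\begin{lem}\label{growth}
Let $\iota$ be radial, with $\omega$ unbounded. Fix $n$, and let $r\to\infty$.
\begin{itemize}
\item[(i)] Let $a_1,\dots,a_n\in A$ satisfy $\|b(a_i)\|=\omega(r)$, and let $J\subset[0,1)$ be an interval with endpoints in $\K$. There is $f\in M_0$ of norm $r$, supported in $J$, such that
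$$\|\pi(\iota f)b(a_i)-b(a_i)\|=o(\omega(r))\qquad(1\le i\le n),$$
uniformly in the $a_i$.
\item[(ii)] There are disjointly supported $f_1,\dots,f_n\in M_0$ of norm $r$ such that, for all signs,
$$\Big\|\sum_l\pm\, b(\iota f_l)\Big\|=\omega(n^{1/p}r)+o(\omega(r)).$$
\item[(iii)] We have $\liminf\,\log\omega(r)/\log r\ge p/P$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Since $A$ is abelian, $(\pi(\iota f)-1)b(a)=(\pi(a)-1)b(\iota f)$. This has norm at most $4\omega(1)$ when $\|f\|\le1$. Normalize the vector $(b(a_i))_i$ in the $\ell^P$-sum of $n$ copies of $L^P$, and apply the Mazur map. We get a unit vector $\zeta$ in an orthogonal representation $\rho$ of $M_0$ such that
$$\kappa:=\sup_{\|f\|\le1}\|\rho(f)\zeta-\zeta\|=o(1).$$

Choose an integer $m$ with $m^{1-2/p}\ge r$. Take $m^2$ disjointly supported elements $e_j\in M_0$ of norm $r$, supported in $J$. Let the $\ep_j$ be independent, equal to $-1,0,1$ with probabilities $\frac14,\frac12,\frac14$. The function $f=\sum\ep_je_j/m$ has norm at most $m^{2/p-1}r\le1$.

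Let $\sigma$ be the spectral measure of $\zeta$ on the dual of $M_0$. For a character $\chi$, write $\chi(e_j/m)=e^{2i\vartheta_j}$ and $V=\sum_j\sin^2\vartheta_j$. The expectation of $\chi(f)$ is $\prod\cos^2\vartheta_j\le e^{-V}$. So $2\int(1-e^{-V})\,d\sigma\le\kappa^2$. As $\sin^2m\vartheta\le m^2\sin^2\vartheta$, we obtain
$$\frac1{m^2}\sum_j\|\rho(e_j)\zeta-\zeta\|^2=\frac4{m^2}\sum_j\int\sin^2m\vartheta_j\,d\sigma\le4\int\min(1,V)\,d\sigma\le4\kappa^2 .$$
Thus some $e_j$ moves $\zeta$ by at most $2\kappa$. Apply the inverse Mazur map.

(ii) Using (i), choose the $f_l$ successively, in disjoint intervals, so that $\pi(\iota f_l)$ moves each earlier $b(\iota f_{l'})$ by $o(\omega(r))$. For $I\subset\{1,\dots,n\}$, put $f_I=\sum_{l\in I}f_l$. The cocycle identity gives $b(\iota f_I)=\sum_{l\in I}b(\iota f_l)+o(\omega(r))$. On the other hand,
$$\|b(\iota f_I)-b(\iota f_{I^c})\|=\|b(\iota(f_I-f_{I^c}))\|=\omega(n^{1/p}r).$$

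(iii) Apply (ii) with $n=2$, together with Clarkson's inequality
$$\|u+v\|^P+\|u-v\|^P\ge2(\|u\|^P+\|v\|^P).$$
We get $\omega(2^{1/p}r)\ge(2^{1/P}-o(1))\,\omega(r)$. Iterate this and use \eqref{subadd}.
\end{proof}

\subsection{The examples}

\begin{thm}\label{exponent}
The group $M\rtimes H$ is a finitely generated Kazhdan group with critical exponent $p$.
\end{thm}

\begin{proof}
Let $M\rtimes H$ act on $L^P$, where $2\le P<p$. Take a fixed point of $H$ as the origin. By Proposition \ref{module}(i), the inclusion of $M_0$ in $M$ is radial. The function $\omega$ grows at most linearly by \eqref{subadd}, while $p/P>1$. So $\omega$ is bounded, by Lemma \ref{growth}(iii). Hence $M_0$ has a fixed point, and so does $M\rtimes H$ by Lemma \ref{compress}. The case $P=2$ gives property $T$, and thus finite generation.

On $E_p$, let $M$ act by translations and $H$ linearly. This action has no fixed point, so $FL^p$ fails.
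\end{proof}

\section{Applications}

Let $k=\F_2((\varpi))$, with ring of integers $O$ and $|\varpi|=1/2$. Put $S=\SL_3(k)$, and let $Y$ be the projective plane over $k$. We identify $k^2$ with the chart $\{[1:u:v]\}$ of $Y$, and set $U=O\times O$.

The group $S$ contains the translations of $k^2$. It also contains the maps $(u,v)\mapsto(\varpi^{3m}u,\varpi^{3n}v)$ for $m,n\in\Z$. Three $S$-translates of $U$ cover $Y$, and $U$ can be cut into arbitrarily small translates of itself. Hence every clopen subset of $Y$ is a finite disjoint union of $S$-translates of $U$.

\subsection{A group of currents}
Let $C(Y,H)$ be the countable group of locally constant maps $Y\to H$. The group $S$ acts on it with open stabilizers, so $\cg_0=C(Y,H)\rtimes S$ is locally compact. We identify $H$ with the constant maps, which commute with $S$.

For a nonempty clopen set $W\subset Y$, let $H_W\cong H$ consist of the maps which are constant on $W$ and trivial elsewhere. Let $N^{ij}_W=\{e_{ij}(m1_W):m\in\Z\}\subset H_W$. The subgroups $S$ and $H_U$ generate $\cg_0$.

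\begin{prop}\label{current}
The group $\cg_0$ has $FL^P$ for every $P\in(1,\infty)$.
\end{prop}

\begin{proof}
Let $\cg_0$ act on $L^P$, with linear part $\pi$. The groups $S$, $H$ and $H_W$ have bounded orbits, hence so does $S\times H$. For a point $y$ fixed by $S\times H$, put $\rho(y)=\|\bE_{H_U}y-y\|$. We shall find another such point $z$ with
$$\|z-y\|\le\rho(y),\qquad\rho(z)\le(1-c)\rho(y),$$
where $c>0$ depends only on $P$. Iterating this gives a point fixed by $S$ and $H_U$, as required.

Take $y$ as the origin and put $x=x_{H_U}$. By rescaling we may assume that $\|x\|=1$. As $H$ normalizes $H_U$, it fixes $x$. So $z=P_Sx$ is fixed by $S\times H$. We have $\|z\|\le1$ and $\rho(z)=\|x-Q_{H_U}z\|$. Suppose that $\rho(z)>1-c$. Below, $o(1)$ denotes a quantity which tends to $0$ with $c$, at a rate depending only on $P$.

Let $h_n\in S$ be the translation by $(\varpi^{-n},0)$, and put $U_n=h_nU$. For $n\ge1$, the groups $H_{U_n}$ and $H_U$ commute. By \eqref{commute} and the Howe--Moore theorem,
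$$P_{H_{U_n}}x=x-Q_{H_U}\pi(h_n)x\longrightarrow x-Q_{H_U}z\quad\text{weakly}.$$
So \eqref{uc} gives $\limsup_n\|Q_{H_{U_n}}x\|=o(1)$.

Put $x^{ij}=x_{N^{ij}_U}$ and $z^{ij}=P_Sx^{ij}$. By \eqref{osc}, $\|x^{ij}\|\le2$. By \eqref{commute} and \eqref{osc},
$$\|Q_{H_U}\pi(h_n)x^{ij}\|=\|Q_{N^{ij}_{U_n}}x\|\le2\|Q_{H_{U_n}}x\|.$$
Passing to the weak limit, we get $\|Q_{H_U}z^{ij}\|=o(1)$. Therefore
\begin{equation}\label{zsmall}
\|Q_{N^{12}_U}z^{ij}\|=o(1).
\end{equation}

Now consider the strips $W_n=O\times\varpi^{-3n}O$ and $W_n'=\varpi^{-3n}O\times O$, whose intersection is $U$. We have $W_n=g_nU$ with $g_n\to\infty$ in $S$. The groups $N^{13}_{W_n}$ and $N^{12}_U$ commute, so
$$P_{N^{13}_{W_n}}x^{12}=x^{12}-Q_{N^{12}_U}\pi(g_n)x^{13}\longrightarrow x^{12}-Q_{N^{12}_U}z^{13}\quad\text{weakly}.$$
By \eqref{zsmall}, \eqref{uc} and \eqref{osc}, for large $n$ every element of $\pi(N^{13}_{W_n})$ moves $x^{12}$ by $o(1)$. The same holds for $N^{32}_{W_n'}$, which also commutes with $N^{12}_U$. But
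$$[e_{13}(m1_{W_n}),e_{32}(1_{W_n'})]=e_{12}(m1_U).$$
So every element of $\pi(N^{12}_U)$ moves $x^{12}$ by $o(1)$. Since $Q_{N^{12}_U}x^{12}=x^{12}$, it follows from \eqref{osc} that $\|x^{12}\|=o(1)$.

Thus, in the affine action, $N^{12}_U$ moves the origin by $o(1)$. So do its $H$-conjugates $N^{ij}_U$, and then all of $H_U$ by the Carter--Keller theorem. Hence $\|x\|=o(1)$, which is absurd when $c$ is small.
\end{proof}

\subsection{Lattices}
Let $A$ be the countable abelian group of locally constant maps $a:k^3\setminus\{0\}\to M$ such that
$$a(\lambda w)=|\lambda|^{-2}a(w)\qquad(\lambda\in k^*).$$
The group $C(Y,H)$ acts on $A$ pointwise. The group $S$ acts by $(ga)(w)=a(g^{-1}w)$, with open stabilizers. Put
$$\cg=A\rtimes\cg_0=\Delta\rtimes S,\qquad\text{where }\Delta=A\rtimes C(Y,H)\text{ is discrete}.$$

Let $R=\F_2[\varpi^{-1}]$. Then $\SL_3(R)$ is a lattice in $S$. The group $S$ also has a cocompact lattice $S_0$, obtained from a division algebra of degree $3$ over $\F_2(\varpi)$ which splits over $k$ (see \cite{ma}). We define two lattices in $\cg$ by
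$$\Gamma=\Delta\rtimes S_0,\qquad\Lambda=\Delta\rtimes\SL_3(R).$$

\begin{thm}\label{lattice}
The groups $\cg$ and $\Gamma$ have $FL^P$ for every $P\in(1,\infty)$, whereas $\Lambda$ does not have $FL^p$. Both $\Gamma$ and $\Lambda$ are finitely generated Kazhdan groups.
\end{thm}

\begin{proof}
We begin with $\Lambda$. There are $8^{d+1}$ vectors $w\in R^3$ of norm at most $2^d$. Since $2p>3$, the series $\sum_{w\in R^3\setminus\{0\}}\|a(w)\|^p$ converges for each $a\in A$. So $A$ acts by translations on the $L^p$ space $\ell^p(R^3\setminus\{0\},E_p)$. Let $C(Y,H)$ act pointwise, and let $\SL_3(R)$ permute the coordinates. This defines an action of $\Lambda$ containing nonzero translations, hence without fixed points.

It remains to show that $\cg$ has $FL^P$ for $P>2$. The other assertions then follow, because $\Gamma$ is cocompact and lattices inherit property $T$. Let $\cg$ act on $L^P$. By Proposition \ref{current}, we may take a fixed point of $\cg_0$ as the origin. Then $\pi(g)b(a)=b(ga)$ for $g\in\cg_0$ and $a\in A$.

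For $f\in M_0$, define $\iota f\in A$ by $(\iota f)(w)=|w_1|^{-2}1_U([w])f$. By Proposition \ref{module}(i), $\iota$ is radial. We claim that its function $\omega$ is bounded. Assume that it is not.

Compose $\operatorname{diag}(\varpi^{-1},\varpi^{-1},\varpi^2)$ with the eight translations by representatives of $\{0\}\times(O/\varpi^3O)$. We obtain $g_1,\dots,g_8\in S$ such that the sets $U_i=g_iU$ partition $U$. The homomorphisms $\iota_i=g_i\iota$ are radial, with the same function $\omega$, and
\begin{equation}\label{split}
\iota(4f)=\iota_1f+\dots+\iota_8f .
\end{equation}
Let $f$ have norm $r$, and put $u_i=b(\iota_if)/\omega(r)$. We show that for $i\ne j$, as $r\to\infty$,
\begin{equation}\label{disjoint}
\|\pi(\iota_jf)u_i-u_i\|\to0,\qquad\big\|\min(|u_i|,|u_j|)\big\|\to0 .
\end{equation}

Neither quantity changes if $\iota_jf$ is replaced by $\iota_jf'$, where $f'\in M_0$ has norm $r$. Indeed, some element of $H_{U_j}$ carries one to the other and fixes $\iota_if$; for the second quantity we also use the Banach--Lamperti theorem. The first limit therefore follows from Lemma \ref{growth}(i).

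For the second, fix $n$ and take $f_1,\dots,f_n$ from Lemma \ref{growth}(ii), applied to $\iota_j$. Put $v_l=b(\iota_jf_l)/\omega(r)$. Averaging over signs and using \eqref{subadd}, we get
$$\Big\|\Big(\sum_lv_l^2\Big)^{1/2}\Big\|\le\max_{\pm}\Big\|\sum_l\pm v_l\Big\|\le2n^{1/p}+o(1).$$
H\"older's inequality now gives
\begin{align*}
\big\|\min(|u_i|,|u_j|)\big\|^P&=\frac1n\sum_l\int\min(|u_i|,|v_l|)^P\\
&\le\frac1n\int|u_i|^{P-2}\sum_lv_l^2\le4n^{2/p-1}+o(1).
\end{align*}
As $n$ is arbitrary and $p>2$, this proves \eqref{disjoint}.

By \eqref{split}, the cocycle identity and the first limit in \eqref{disjoint}, we have $\omega(4r)/\omega(r)=\|\sum u_i\|+o(1)$. Moreover
$$\Big|\sum_iu_i\Big|\le\max_i|u_i|+\sum_{i<j}\min(|u_i|,|u_j|).$$
So $\omega(4r)\le(8^{1/P}+o(1))\,\omega(r)$. It follows that
$$\liminf\frac{\log\omega(r)}{\log r}\le\frac3{2P}<\frac pP .$$
This contradicts Lemma \ref{growth}(iii), and the claim is proved.

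Let $A_0\subset A$ consist of the maps with values in $M_0$. Suppose that $a\in A_0$ is supported over $U$. By Proposition \ref{module}(i), its $C(Y,H)$-orbit is determined by the function $(u,v)\mapsto\|a(1,u,v)\|$ on $U$. Let $r\in\K$ exceed the maximum of this function. Applying pointwise the decomposition used for \eqref{subadd}, we see that this orbit contains a sum of two elements of $A_0$ whose functions equal $r$ on $U$. So $\|b(a)\|\le2\sup\omega$.

Since $Y$ is a finite disjoint union of translates of $U$, the cocycle $b$ is bounded on $A_0$. Lemma \ref{compress} shows that $A$ has a fixed point, so $b$ is bounded on $A$. The $\cg$-orbit of the origin is $b(A)$. Hence $\cg$ has a fixed point.
\end{proof}

\subsection{Measure equivalence}
Let $\Omega$ be a measure equivalence coupling of two countable groups $\Gamma$ and $\Lambda$ \cite{fu}. Then $\Gamma$ preserves a probability measure on $\Omega/\Lambda$.

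\begin{lem}\label{coupling}
Let $X\to\Omega/\Lambda$ be an ergodic probability measure preserving extension of $\Gamma$-spaces, and let $1<P<\infty$. If the groupoid $X\rtimes\Gamma$ has $FL^P$, so does $\Lambda$.
\end{lem}

\begin{proof}
Let $c:\Gamma\times X\to\Lambda$ be the pull-back of the cocycle of the coupling. Then $\Omega'=X\times\Lambda$ is again a coupling. Here $\Gamma$ acts by $\ga(x,\lambda)=(\ga x,c(\ga,x)\lambda)$, and $\Lambda$ acts on the right.

An action of $\Lambda$ on $L^P$, composed with $c$, gives an action of the groupoid. Let $\xi$ be an invariant section. The map $(x,\lambda)\mapsto\lambda^{-1}\xi(x)$ is $\Gamma$-invariant and $\Lambda$-equivariant. It sends the finite invariant measure of $\Omega'/\Gamma$ to a finite $\Lambda$-invariant measure on $L^P$. A ball carrying more than half of the mass meets all its translates. So $\Lambda$ has bounded orbits.
\end{proof}

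\begin{cor}\label{me}
\begin{itemize}
\item[(i)] For a countable Kazhdan group $\Gamma$, the infimum of $p_\Lambda$ over all groups $\Lambda$ measure equivalent to $\Gamma$ is greater than $2$.
\item[(ii)] For every $p>2$, property $FL^p$ is not a measure equivalence invariant of finitely generated groups.
\item[(iii)] For every $p>2$, there is a group $\Gamma$ with $p_\Gamma=\infty$ and an ergodic probability measure preserving $\Gamma$-space $X$ such that $X\rtimes\Gamma$ does not have $FL^p$.
\end{itemize}
\end{cor}

\begin{proof}
(i) The groups $\Lambda$ are Kazhdan \cite{fu}. Choose a sequence $(\Lambda_i)$ whose exponents tend to the infimum, and ergodic couplings $\Omega_i$ of $\Gamma$ with $\Lambda_i$. Let $X$ be an ergodic joining of the $\Gamma$-spaces $\Omega_i/\Lambda_i$. The groupoid $X\rtimes\Gamma$ has property $T$ \cite[Proposition 2.4]{zi}. By Theorem \ref{main} it has $FL^P$ for some $P>2$. By Lemma \ref{coupling}, so does every $\Lambda_i$.

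(ii) The groups $\Gamma$ and $\Lambda$ of Theorem \ref{lattice} are lattices in the same group, hence measure equivalent.

(iii) For these groups, take $X=\cg/\Lambda=S/\SL_3(R)$. The action of $S_0$ on $X$ is ergodic by the Howe--Moore theorem. Lemma \ref{coupling} shows that $X\rtimes\Gamma$ does not have $FL^p$.
\end{proof}

\begin{rem}
Our proof of Theorem \ref{main} gives no explicit value of $p_0$, and it leaves aside the exponent $p=1$. We also do not know whether the phenomenon of Theorem \ref{lattice} occurs among hyperbolic groups, that is, whether two measure equivalent hyperbolic Kazhdan groups can have different critical exponents.
\end{rem}

\end{document}
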